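# The real numbers that are rank gradients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pappas proved that every positive real number is the $p$-gradient of a finitely generated group, and recorded the corresponding statement for the rank gradient as a conjecture. We prove the conjecture, using residually-$p$ groups whose rank gradient and $p$-gradient coincide. We then solve the realisation problem for finitely presented groups: their non-negative rank gradients are exactly the non-negative right-computable reals.

## 1. Introduction

Let $d(G)$ be the minimal number of generators of a finitely generated group $G$, and let $d_p(G)=\dim H_1(G;\mathbb F_p)$. The *rank gradient*, introduced by Lackenby [La], and the *$p$-gradient* are

$$RG(G)=\inf_H\frac{d(H)-1}{[G:H]},\qquad RG_p(G)=\inf_H\frac{d_p(H)-1}{[G:H]}.$$

The first infimum is over all subgroups of finite index, and the second over normal subgroups of $p$-power index. Neither ratio increases when $H$ is replaced by a smaller subgroup of the same kind. This is Schreier's inequality, applied in $G$ and in its pro-$p$ completion respectively.

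### Previous results

Pappas [Pa] proved that every real $\alpha>0$ is the $p$-gradient of a finitely generated group, which can be taken residually-$p$ and torsion. For the rank gradient he realised the positive rationals, by finitely presented groups. He left open whether any finitely generated group has irrational rank gradient, and stated the conjecture that every positive real occurs. I know of no later solution to either problem.

More is known for related invariants. A construction of Gaboriau [G1, Proposition VI.16] in the theory of cost yields finitely generated groups with uncountably many first $\ell^2$-Betti numbers, as noted by Ioana and Tucker-Drob (see the introduction of [FS]). Fournier-Facio and Sauer [FS] realise every positive real as the second $\ell^2$-Betti number of a simple Kazhdan group, and as the third $\ell^2$-Betti number of a finitely generated residually finite group. They list as open the existence of a group of type $FP_{n+1}(\mathbb Q)$ with irrational $n$-th $\ell^2$-Betti number.

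### New results

**Theorem A.** *For every prime $p$ and every real $\alpha\ge0$ there is a finitely generated residually-$p$ group $\Gamma$ with*
$$RG(\Gamma)=RG_p(\Gamma)=\alpha .$$
*Moreover, for every descending chain $(\Gamma_i)$ of finite-index normal subgroups with trivial intersection and every field $\mathbb K$,*
$$\lim_i\frac{d(\Gamma_i)}{[\Gamma:\Gamma_i]}=\lim_i\frac{\dim H_1(\Gamma_i;\mathbb K)}{[\Gamma:\Gamma_i]}=\alpha .$$
*The group $\Gamma$ has first $\ell^2$-Betti number $\alpha$ and fixed price $1+\alpha$.*

This contains the main theorem of [Pa] and proves the conjecture stated there. The groups are explicit. The last sentence records that all the invariants agree on one group; irrational values of cost and of $\beta_1^{(2)}$ are not themselves new.

A real number $\alpha$ is *right-computable* if $\{q\in\mathbb Q:q>\alpha\}$ is recursively enumerable.

**Theorem B.** *A real number $\alpha\geq 0$ is the rank gradient of a finitely presented group if and only if it is right-computable. The group can then be chosen with profinite completion $\widehat{\mathbb Z}$.*

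Thus $\sqrt2$, $\pi$ and some non-computable numbers are rank gradients of finitely presented groups. Only finite groups have negative rank gradient, namely $-1/|G|$. The two theorems therefore determine all values of $RG$ on finitely generated and on finitely presented groups.

The groups in Theorem A are not torsion groups. For $\alpha>0$, those in Theorem B are not residually finite. We do not decide whether a finitely presented group can have irrational $p$-gradient.

We write ${}^gx=gxg^{-1}$ and $[g,x]=gxg^{-1}x^{-1}$, and we use basic Bass–Serre theory freely.

## 2. Proof of Theorem A

For $\alpha=0$ take $\Gamma=\mathbb Z$. Assume $\alpha>0$.

The construction is modelled on Dunwoody's inaccessible group [Du] and on the residually-$p$ version due to Wilkes [Wi], whose strategy we also follow in §2.2. We choose the orders of the finite vertex groups so that they encode $\alpha$.

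### 2.1 The group

There are finitely many infinite sequences of integers $0\le a^j_0<a^j_1<\cdots$, for $1\le j\le N$, such that

$$\alpha=\sum_{j=1}^N\sum_{i\ge0}(p-1)\,p^{-a^j_i-3}.\tag{1}$$

To see this, write $\alpha p^3/(p-1)=\sum_{a\ge0}c_ap^{-a}$ with bounded non-negative integers $c_a$. Split the sum according to the finitely many non-empty sets $\{a:c_a\ge j\}$, $j\geq1$. If one of these sets is finite, replace each of its terms $p^{-a}$ by $p-1$ copies of $\sum_{b>a}p^{-b}$.

Let $D=C_p\wr\mathbb Z$. Its base group has basis $(h_b)_{b\in\mathbb Z}$, and its shift $s$ satisfies ${}^sh_b=h_{b+1}$. Put
$$V_m=\langle h_0,\dots,h_{m-1}\rangle,\qquad V=\bigcup_m V_m .$$

Fix one of the sequences and suppress the index $j$. Define
$$P_i=\langle z_i,z_{i+1}\rangle\rtimes V_{a_i+1},\qquad \langle z_i,z_{i+1}\rangle\cong C_p^2 .$$
Here $V_{a_i}$ acts trivially, while $h_{a_i}$ fixes $z_{i+1}$ and sends $z_i$ to $z_iz_{i+1}$. Since $a_i+1\le a_{i+1}$, the group
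$$E_i=\langle z_{i+1}\rangle\times V_{a_i+1}$$
is a subgroup of both $P_i$ and $P_{i+1}$. We have $|P_i|=p^{a_i+3}$ and $|E_i|=p^{a_i+2}$. Set
$$P=P_0*_{E_0}P_1*_{E_1}P_2*_{E_2}\cdots .$$
For $n\ge1$ we have $P=P_{<n}*_{E_{n-1}}P_{\ge n}$, where the factors are generated by the $P_i$ with $i<n$ and with $i\geq n$. The group $V$ embeds in every $P_{\ge n}$.

Doing this for each sequence gives groups $P^1,\dots,P^N$. **Let $\Gamma$ be the free product of $D,P^1,\dots,P^N$ amalgamated along $V$.** Since $z_{i+1}=[h_{a_i},z_i]$, it is generated by $s,h_0,z^1_0,\dots,z^N_0$.

Let $J_n$ be the amalgam of $D,P^1_{\ge n},\dots,P^N_{\ge n}$ along $V$. Then $\Gamma$ is the fundamental group of a finite tree of groups $\mathcal T_n$, with central vertex group $J_n$ and $N$ legs

$$P^j_0\ \overset{E^j_0}{\text{———}}\ P^j_1\ \text{———}\ \cdots\ \text{———}\ P^j_{n-1}\ \overset{E^j_{n-1}}{\text{———}}\ J_n .$$

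By (1), the numbers
$$\alpha_n=\sum_{j=1}^N\sum_{i<n}\Big(\frac1{|E^j_i|}-\frac1{|P^j_i|}\Big)$$
increase to $\alpha$.

### 2.2 Residual properties

**Lemma 1.** *The group $\Gamma$ is residually-$p$.*

*Proof.* Let $g\ne1$. Write $g=d_0x_1d_1\cdots x_rd_r$ with $d_\nu\in D$, $x_\nu\in P^{j_\nu}$ and $r$ minimal. Then $x_\nu\notin V$, and $d_\nu\notin V$ whenever $0<\nu<r$ and $j_\nu=j_{\nu+1}$. Choose $n\ge1$ with $x_\nu\in P^{j_\nu}_{<n}$ for all $\nu$, and put $U^j=V_{a^j_n+1}$.

The map $D\to D_m=C_p\wr C_m$ is injective on any given finite set when $m$ is large. Choose a power $m$ of $p$, larger than all the $a^j_n$, for which it is injective on $\{d_0,\dots,d_r\}\cup\bigcup_jU^j$.

*Step 1: $g$ survives in a virtually free quotient.* Put
$$\bar P^j=P^j_{<n}*_{E^j_{n-1}}\big(\langle z^j_n\rangle\times U^j\big).$$
Form $\bar\Gamma$ by amalgamating each $\bar P^j$ with $D_m$ along $U^j$. There is a homomorphism $\Gamma\to\bar\Gamma$ that extends $D\to D_m$, preserves $z^j_i$ for $i\le n$, and kills $z^j_i$ for $i>n$.

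In $\bar P^j$ we have
$$P^j_{<n}\cap U^j=E^j_{n-1}\cap U^j=V_{a^j_{n-1}+1},$$
so the image of $x_\nu$ is outside $U^{j_\nu}$. By the choice of $m$, the image of $d_\nu$ is outside $U^{j_\nu}$ whenever $j_\nu=j_{\nu+1}$. The expression for $g$ therefore stays reduced, and $g$ survives in $\bar\Gamma$. If $r=0$, this follows directly from the choice of $m$.

*Step 2: $\bar\Gamma$ is residually-$p$.* The group $\bar\Gamma$ is the fundamental group of a finite tree of finite $p$-groups. The vertex groups are $D_m$, the $P^j_i$ with $i<n$, and the $\langle z^j_n\rangle\times U^j$. Let
$$B^j=\mathbb F_p[\omega_0,\dots,\omega_{n-1}]/(\omega_0^2,\dots,\omega_{n-1}^2).$$
Make $B^j$ a module over the base group $V_m$ of $D_m$: for $i<n$ the element $h_{a^j_i}$ multiplies by $1+\omega_i$, and the other $h_b$ act trivially. Let $\tilde B^j\supseteq B^j$ be the induced $D_m$-module.

For $0\le i\le n$, send $z^j_i$ to $\omega_0\cdots\omega_{i-1}\in B^j$. This vector is fixed by $h_b$ for $0\le b<a^j_i$. If $i<n$, then $h_{a^j_i}$ adds to it the image of $z^j_{i+1}$. If $i=n$, then $h_{a^j_n}$ fixes it. We thus obtain a homomorphism
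$$\bar\Gamma\longrightarrow\Big(\bigoplus_j\tilde B^j\Big)\rtimes D_m$$
to a finite $p$-group. It is injective on each vertex group, because it is the identity on $D_m$ and the monomials used are linearly independent.

Its kernel $F$ is therefore a finitely generated free normal subgroup of $p$-power index. The characteristic subgroups of $p$-power index in $F$ intersect trivially and are normal in $\bar\Gamma$. Hence $\bar\Gamma$ is residually-$p$. ∎

### 2.3 Counting generators

Let $\Gamma$ act on a probability space $(X,\mu)$, preserving the measure. An *arrow* is a pair $(g,x)$, going from $x$ to $gx$. Arrows compose by $(g',gx)(g,x)=(g'g,x)$.

A *graphing* is a finite family of sets of arrows $\{g\}\times A$, with $A$ measurable. Its *cost* is the sum of the measures $\mu(A)$. It *spans* a subgroup $K$ if every arrow $(k,x)$ with $k\in K$ is a product of its arrows and their inverses. A graphing that spans two subgroups spans the subgroup they generate.

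**Lemma 2.** *If every $P^j_i$ with $i\le n$ acts freely on $X$, then some graphing of cost at most $1+\alpha_n+(N+1)p^{-n}$ spans $\Gamma$.*

*Proof.* Suppose that a finite subgroup $Q$ acts freely and that a graphing spans a subgroup $E\le Q$. Take a fundamental domain $A$ for $Q$, and add $\{g\}\times A$ for one representative $g$ of each coset $Eg\ne E$ in $Q$. All arrows $(q,x)$ with $q\in Q$ and $x\in A$ are now generated, so $Q$ is spanned. The added cost is
$$\frac{[Q:E]-1}{|Q|}=\frac1{|E|}-\frac1{|Q|}.$$
We use this observation repeatedly.

1. The group $V_{n+1}\le P^1_n$ acts freely. Starting from the trivial subgroup, span it at cost less than $1$.
2. Add $\{s\}\times A$, where $A$ is a fundamental domain for $V_n$. This costs $p^{-n}$. For $v\in V_n$ we have $s=({}^sv)\,s\,v^{-1}$ with ${}^sv\in V_{n+1}$. So every arrow $(s,vx)$ with $x\in A$ is generated, and $D$ is spanned.
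3. For each $j$, pass from $V_{a^j_n+1}\le D$ to $P^j_n$. This costs at most $p^{-n}$ for each $j$.
4. For each $j$ and for $i=n-1,\dots,0$, pass from $E^j_i\le P^j_{i+1}$ to $P^j_i$. This costs $\alpha_n$ in total.

The resulting graphing spans $D$ and all the $P^j_0$, and hence spans $\Gamma$. ∎

**Lemma 3.** *Let $H\trianglelefteq\Gamma$ have finite index $q$ and meet every $P^j_i$ with $i\le n$ trivially. Then, for every field $\mathbb K$,*
$$\alpha_n-p^{-n}\ \le\ \frac{\dim H_1(H;\mathbb K)-1}{q}\ \le\ \frac{d(H)-1}{q}\ \le\ \alpha_n+(N+1)p^{-n}.$$

*Proof.* The middle inequality is clear.

For the right inequality, apply Lemma 2 to $X=\Gamma/H$. A spanning graphing of cost $c$ is a connected graph with $q$ vertices and $qc$ edges. Multiplying labels maps its fundamental group onto $H$. Hence $d(H)\le qc-q+1$.

For the left inequality, consider the quotient by $H$ of the Bass–Serre tree of $\mathcal T_n$. It has $q/|E^j_i|$ edges over the edge $E^j_i$, and $q/|P^j_i|$ vertices over the vertex $P^j_i$. It has at most $qp^{-n}$ vertices over $J_n$, because $V_n\le J_n$ injects into $\Gamma/H$. Its fundamental group is thus free of rank at least $1+q(\alpha_n-p^{-n})$, and this free group is a quotient of $H$. ∎

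### 2.4 Conclusion

Fix $n$. By Lemma 1, every finite-index subgroup $H_0$ contains a subgroup $H$ as in Lemma 3. If $H_0$ is normal of $p$-power index, then $H$ can be chosen of $p$-power index. Schreier's inequality and Lemma 3 show that both $RG(\Gamma)$ and $RG_p(\Gamma)$ lie in the interval
$$[\alpha_n-p^{-n},\ \alpha_n+(N+1)p^{-n}].$$
Letting $n\to\infty$ gives $RG(\Gamma)=RG_p(\Gamma)=\alpha$.

In a normal chain with trivial intersection, for each $n$ all but finitely many terms satisfy the hypothesis of Lemma 3. This gives the two limits in Theorem A.

Finally, Lemma 2 shows that every free probability-measure-preserving action of $\Gamma$ has cost at most $1+\alpha$. If $A$ is infinite and $Q$ is finite, the Mayer–Vietoris sequence gives
$$\beta_1^{(2)}(A*_EQ)=\beta_1^{(2)}(A)+\frac1{|E|}-\frac1{|Q|}.$$
Applied along $\mathcal T_n$, this yields $\beta_1^{(2)}(\Gamma)\ge\alpha_n$ for all $n$. By Gaboriau's inequality [G2, Corollaire 3.23], every free action of the infinite group $\Gamma$ has cost at least $1+\beta_1^{(2)}(\Gamma)$. So $\beta_1^{(2)}(\Gamma)=\alpha$, and every free action has cost $1+\alpha$. This proves Theorem A. ∎

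## 3. An idempotent of prescribed size in a finitely presented ring

Rings are associative and unital, and ring homomorphisms are unital. A ring is *finitely presented* if it is the quotient of some $\mathbb Z\langle x_1,\dots,x_m\rangle$ by a finitely generated ideal. A *tracial algebra* is a von Neumann algebra with a faithful normal tracial state $\tau$. Inclusions of tracial algebras preserve $\tau$.

The proof of Theorem B uses three published results.

* **Higman [Hi].** Every finitely generated group with a recursively enumerable set of defining relations embeds in a finitely presented group.
* **Tracial HNN extensions** (Ueda [Ue]; see also [FV, §3]). Let $\mathcal B$ be a von Neumann subalgebra of a tracial algebra $\mathcal A$, and let $\psi:\mathcal B\to\mathcal A$ be a trace-preserving embedding. Then some tracial algebra containing $\mathcal A$ has a unitary $v$ with $vbv^*=\psi(b)$ for all $b\in\mathcal B$.
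* **Krstić–McCool [KM, Theorem 3].** If $R$ is a finitely presented ring and $n\ge4$, then the Steinberg group $\mathrm{St}_n(R)$ is finitely presented.

A *system of $l\times l$ matrix units* is a family $(f_{ab})_{1\le a,b\le l}$ with $f_{ab}f_{cd}=\delta_{bc}f_{ad}$ and $\sum_af_{aa}=1$. The aim of this section is the following.

**Proposition 4.** *Let $\beta\in(0,1)$ be right-computable. There are a finitely presented ring $R$ and an idempotent $e\in R$ with the following properties.*

1. *There is a homomorphism $\theta$ from $R$ to a tracial algebra with $\tau(\theta(e))=\beta$.*
2. *For every $m\ge1$, put $l=2^m$ and $k=\lfloor l\beta\rfloor+1$. Then $R$ has a system of $l\times l$ matrix units with $e=(f_{11}+\dots+f_{kk})e$.*

The first step imposes infinitely many relations using finitely many, without losing a trace. It combines Higman's "rope trick" with Fell's absorption principle.

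**Lemma 5.** *Let $R_0$ be a finitely presented ring and $\theta_0:R_0\to\mathcal A_0$ a homomorphism to a tracial algebra. Let $g=(g_1,\dots,g_r)$ be a tuple of units of $R_0$ with unitary images. Let $W$ be a recursively enumerable set of group words such that $\theta_0(w(g))=1$ for all $w\in W$.*

*Then there are a finitely presented ring $R$, a tracial algebra $\mathcal A\supseteq\mathcal A_0$, and homomorphisms $\iota:R_0\to R$ and $\theta:R\to\mathcal A$, such that $\theta\iota=\theta_0$ and $\iota(w(g))=1$ for all $w\in W$.*

*Proof.* By Higman's theorem, the group
$$\Lambda=\langle a_1,\dots,a_r,b_1,\dots,b_r\mid w(a)=w(b)\ \ (w\in W)\rangle$$
embeds in a finitely presented group $K$. Obtain $R$ from $\mathbb Z[K]\otimes_{\mathbb Z}R_0$ by adjoining a unit $v$, subject to
$$v(a_i\otimes1)v^{-1}=a_i\otimes g_i,\qquad v(b_i\otimes1)v^{-1}=b_i\otimes1\qquad(1\le i\le r).$$
This ring is finitely presented. Put $\iota(x)=1\otimes x$.

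For $w\in W$, conjugating the equality $w(a)\otimes1=w(b)\otimes1$ by $v$ gives $w(a)\otimes w(g)=w(b)\otimes1$. Hence $\iota(w(g))=1$.

The assignments $a_i\mapsto\theta_0(g_i)$ and $b_i\mapsto1$ define a homomorphism $\varphi$ from $\Lambda$ to the unitary group of $\mathcal A_0$. Let $\lambda$ be the regular representation of $K$, and $L(K)$ its group von Neumann algebra. In $L(K)\bar\otimes\mathcal A_0$ consider the unitary representations of $\Lambda$ given by
$$x\mapsto\lambda(x)\otimes1\qquad\text{and}\qquad x\mapsto\lambda(x)\otimes\varphi(x).$$
Both have trace $0$ at every $x\ne1$. Therefore $\lambda(x)\otimes1\mapsto\lambda(x)\otimes\varphi(x)$ extends to a trace-preserving isomorphism between the von Neumann algebras they generate.

Let $\mathcal A$ be a tracial HNN extension in which a unitary implements this isomorphism. Define $\theta$ to be $\lambda\otimes\theta_0$ on $\mathbb Z[K]\otimes R_0$, and send $v$ to that unitary. ∎

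### Proof of Proposition 4

*Step 1: diagonal matrices as group words.* Let $T=\bigotimes_{i\in\mathbb Z}T_i$ be the algebraic tensor product of copies $T_i$ of $M_2(\mathbb Z[\frac12])$. Over $\mathbb Z[\frac12]$, the ring $T_i$ is generated by
$$X_i=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad Z_i=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Let $\tilde T=T\rtimes\langle u\rangle$ be the skew Laurent ring in which $u$ shifts $T_i$ to $T_{i+1}$.

A Boolean function $f$ of finitely many of the coordinates $\xi_i$ on $\{0,1\}^{\mathbb Z}$ defines a diagonal idempotent $[f]\in T$, with $[\xi_i]=(1-Z_i)/2$. Put $\sigma_f=1-2[f]$. Then $\sigma_f\sigma_{f'}=\sigma_{f+f'}$, where addition is modulo $2$.

Let $\Sigma$ be the finite group of signed permutation matrices in $T_0\otimes T_1\otimes T_2=M_8(\mathbb Z[\frac12])$. We claim that from $f$ one can compute a group word $w_f$ in $\Sigma\cup\{u\}$ whose value in $\tilde T$ is $\sigma_f$.

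The group $\Sigma$ contains $\sigma_1=-1$ and $\sigma_{\xi_0}=Z_0$. It also contains the matrices that swap $\xi_0$ with $\xi_1$ and that substitute $\xi_0\mapsto\xi_0+\xi_1\xi_2$ (the Toffoli gate). Using $u$, we can thus realise by conjugation every finitary permutation of the coordinates, and every substitution $\xi_i\mapsto\xi_i+\xi_j\xi_k$ with $i,j,k$ distinct.

If a monomial $\rho$ does not involve $\xi_i,\xi_j,\xi_k$, this substitution takes $\sigma_{\rho\xi_i}$ to $\sigma_{\rho\xi_i}\sigma_{\rho\xi_j\xi_k}$. Induction on the degree gives a word for every square-free monomial. Every $f$ is a computable sum of such monomials, which proves the claim.

*Step 2: the initial ring.* Let $R_0$ be generated by the ring $T_0\otimes T_1\otimes T_2$, a unit $u$ and an idempotent $e$, subject to
$${}^uX_i=X_{i+1},\quad{}^uZ_i=Z_{i+1}\quad(i=0,1),\qquad eX_0=X_0e,\quad eZ_0=Z_0e .$$
This ring is finitely presented. In $R_0$, define $X_i={}^{u^i}X_0$ and $Z_i={}^{u^i}Z_0$ for all $i\in\mathbb Z$. The element
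$$\eta=1-e+eX_0$$
satisfies $\eta^2=1$.

Let $\mathcal A_0$ be the crossed product of the tracial infinite tensor product $\bar\bigotimes_{i\in\mathbb Z}M_2(\mathbb C)$ by the shift. It contains $\tilde T$. It also contains the diagonal algebra $L^\infty(\{0,1\}^{\mathbb Z})$, on which $\tau$ is integration against the uniform product measure.

Define $\theta_0:R_0\to\mathcal A_0$ in the evident way on $T_0\otimes T_1\otimes T_2$ and on $u$, and let $\theta_0(e)$ be the indicator function of
$$\Big\{\xi:\ \sum_{i\ge1}2^{-i}\xi_i<\beta\Big\}.$$
This projection commutes with $T_0$ and has trace $\beta$. All elements of $\Sigma\cup\{u,\eta\}$ have unitary images.

*Step 3: the relations.* Call a pair $(k,m)$ of positive integers *admissible* if $\beta<k/2^m\le1$. Since $\beta$ is right-computable, the admissible pairs are recursively enumerable. For such a pair, let $c=c_{k,m}$ be the Boolean function that equals $1$ exactly when $\sum_{i=1}^m2^{-i}\xi_i\ge k/2^m$.

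Let $W$ consist of the following words in $\Sigma\cup\{u,\eta\}$:

* the commutators of $X_i$ and $Z_i$ with $X_j$ and $Z_j$, for all $i\ne j$;
* the commutators $[\eta,w_{\xi_0c}]$, for all admissible $(k,m)$.

This set is recursively enumerable. The words of the first kind clearly map to $1$ under $\theta_0$. For the second kind, the projections $\theta_0(e)$ and $[c]$ are orthogonal and commute with $T_0$. So the elements
$$\theta_0(\eta)-1=\theta_0(e)(X_0-1)\qquad\text{and}\qquad\sigma_{\xi_0c}-1=-2[\xi_0][c]$$
have product zero in both orders. Hence these commutators also map to $1$.

Apply Lemma 5, and keep the same names for the images of elements in $R$. Property 1 holds by construction.

*Step 4: property 2.* The relations of the first kind give a homomorphism $\tilde T\to R$ that agrees with $\iota$ on $\Sigma\cup\{u\}$. Thus $w_f$ has value $\sigma_f$ in $R$.

Fix an admissible pair and write $\pi=[\xi_0]$. Since $2$ is invertible, the relation of the second kind says that
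$$\eta\,\pi[c]=\pi[c]\,\eta .$$
Multiply on the right by $1-\pi$. Both $e$ and $[c]$ commute with $T_0$, and $X_0(1-\pi)=\pi X_0$. We get $0=[c]e\pi X_0$, and so $[c]e\pi=0$. Conjugating by $X_0$ gives $[c]e(1-\pi)=0$. Hence $[c]e=0$.

Now $1-[c]$ is the sum of $k$ of the diagonal matrix units of $T_1\otimes\dots\otimes T_m=M_{2^m}(\mathbb Z[\frac12])$. The pair $(\lfloor2^m\beta\rfloor+1,m)$ is admissible, so property 2 follows. ∎

## 4. Proof of Theorem B

### 4.1 Necessity

Given a finite presentation of $G$, one can enumerate its finite-index subgroups $H$, each with a coset table and a finite set of Schreier generators.

The statement $d(H)\le m$ is semi-decidable. One searches for $m$ words in $H$, together with expressions for the Schreier generators in terms of them, and verifies the expressions by enumerating consequences of the relators.

A rational $q$ exceeds $RG(G)$ exactly when $d(H)\le m$ and $(m-1)/[G:H]<q$ for some $H$ and $m$. Hence $RG(G)$ is right-computable.

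### 4.2 An affine Steinberg group

Fix a right-computable $\beta\in(0,1)$, and take $R,e,\theta$ from Proposition 4.

The group $S=\mathrm{St}_4(R)$ has generators $x_{ij}(r)$, for $1\le i\ne j\le4$ and $r\in R$, and relations
$$x_{ij}(r)x_{ij}(r')=x_{ij}(r+r'),$$
$$[x_{ij}(r),x_{jk}(r')]=x_{ik}(rr')\quad(i\ne k),\qquad[x_{ij}(r),x_{kl}(r')]=1\quad(j\ne k,\ i\ne l).$$
It is finitely presented by the Krstić–McCool theorem. It acts by elementary matrices on the columns $R^4$, whose standard basis we denote by $\varepsilon_1,\dots,\varepsilon_4$.

For $i\neq j$ we have $(x_{ij}(r')-1)\varepsilon_jr=\varepsilon_ir'r$. Applying this twice shows that

$$\text{the }\mathbb Z[S]\text{-submodule generated by }\varepsilon_jr\text{ is }(Rr)^4.\tag{2}$$

Put $M=(Re)^4$.

**Lemma 6.** *The group $M\rtimes S$ is finitely presented and has no non-trivial finite quotient.*

*Proof.* By (2), $M\rtimes S$ is the quotient of $R^4\rtimes S$ by the normal closure of the single element $\varepsilon_1(1-e)$. For the first assertion it therefore suffices to present $R^4\rtimes S$ finitely.

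Let $S_i=\langle x_{jk}(r):k\ne i,\ r\in R\rangle$. This group is finitely generated. Indeed, $x_{jk}(rr')=[x_{jl}(r),x_{lk}(r')]$ for $l\notin\{i,j,k\}$, so it is enough to let $r$ range over $1$ and a finite set of ring generators. Hence the group
$$Q=\big\langle S,t_1,\dots,t_4\ \big|\ [S_i,t_i]=1,\ \ [t_i,t_j]=1,\ \ {}^{x_{ji}(1)}t_i=t_jt_i\ \ (i\ne j)\big\rangle$$
is finitely presented. It maps to $R^4\rtimes S$ by $t_i\mapsto\varepsilon_i$. We construct an inverse.

Put $y_{ji}(r)=[x_{ji}(r),t_i]$, so that ${}^{x_{ji}(r)}t_i=y_{ji}(r)t_i$. This element commutes with $t_k$ for $k\ne i$, since $x_{ji}(r)$ and $t_i$ both do.

(a) For distinct $i,j,k$, conjugate $t_i$ by both sides of
$$x_{jk}(r)x_{ki}(1)=x_{ji}(r)x_{ki}(1)x_{jk}(r).$$
This gives $y_{jk}(r)t_kt_i=t_ky_{ji}(r)t_i$, so $y_{jk}(r)=y_{ji}(r)$. Call the common value $y_j(r)$. It commutes with every $t_k$, as we may choose $i\notin\{j,k\}$. Also $y_j(1)=t_j$.

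(b) If $l\ne j$, then $x_{kl}(r')$ commutes with $y_j(r)$. Indeed, for $i\notin\{j,k,l\}$ it commutes with both $x_{ji}(r)$ and $t_i$.

(c) The elements $y_j(r)$ and $y_k(r')$ commute for all $j,k$. To see this, write $y_k(r')=[x_{kl}(r'),t_l]$ with $l\notin\{j,k\}$, and use (a) and (b).

(d) Conjugating $t_i$ by $x_{ji}(r+r')=x_{ji}(r')x_{ji}(r)$ and using (b) gives $y_j(r+r')=y_j(r)y_j(r')$.

(e) For distinct $i,j,k$, conjugate $t_i$ by both sides of
$$x_{kj}(r')x_{ji}(r)=x_{ki}(r'r)x_{ji}(r)x_{kj}(r').$$
Using (b), this gives ${}^{x_{kj}(r')}y_j(r)=y_j(r)y_k(r'r)$.

By (b)–(e), the rule $\varepsilon_jr\mapsto y_j(r)$ defines an $S$-equivariant homomorphism $R^4\to Q$. It induces the required inverse $R^4\rtimes S\to Q$.

Now consider a homomorphism from $M\rtimes S$ to a finite group. Let $I$ be the set of $r\in R$ for which all the $x_{ij}(r)$ are killed. It is an additive subgroup of finite index, and the commutator relations make it a two-sided ideal.

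The finite ring $R/I$ has systems of $l\times l$ matrix units for arbitrarily large $l$. A non-zero ring with such a system has at least $l$ elements, so $I=R$. Thus $S$ is killed. So is $M$, because $\varepsilon_ire=[x_{ij}(1),\varepsilon_jre]$. ∎

### 4.3 The group and its finite-index subgroups

Define
$$G=\langle\,M\rtimes S,\ s\mid[s,S]=1\,\rangle .$$
This group is finitely presented, by Lemma 6 and because $S$ is finitely generated. Writing $M_i={}^{s^i}M$, we have
$$G=\Big(\mathop{\ast}_{i\in\mathbb Z}M_i\Big)\rtimes\big(S\times\langle s\rangle\big),$$
where $S$ acts on every $M_i$ as it does on $M$.

By Lemma 6, every finite quotient of $G$ factors through $G\to\langle s\rangle\cong\mathbb Z$. So the only subgroup of index $n$ is
$$G_n=\Big(\mathop{\ast}_{i\in\mathbb Z}M_i\Big)\rtimes\big(S\times\langle s^n\rangle\big)=\langle S,\ s^n,\ M_0,\dots,M_{n-1}\rangle .$$

**Lemma 7.** *We have $d(G_n)\ge n\beta/4$.*

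*Proof.* Sending $M_i$ to the coordinate $i\bmod n$ and killing $s^n$ gives a surjection $G_n\to M^n\rtimes S$. Let $d=d(G_n)$. The $M^n$-components of the images of $d$ generators generate $M^n$ as a $\mathbb Z[S]$-module.

Identify $M^n$ with the $4\times n$ matrices with entries in $Re$, on which $S$ acts by row operations. Stack the $d$ module generators into a $4d\times n$ matrix $B$. Every row of every element of $M^n$ is then a left $R$-linear combination of the rows of $B$. In particular, $AB=eI_n$ for some $n\times4d$ matrix $A$ over $R$.

It follows that $BeA$ is an idempotent $4d\times4d$ matrix. For a square matrix $C$ over $R$, put $\operatorname{Tr}C=\sum_i\tau(\theta(C_{ii}))$. Then
$$\operatorname{Tr}(BeA)=\operatorname{Tr}(eAB)=n\beta .$$
An idempotent in a $C^*$-algebra is similar to a projection, so this trace is at most $4d$. ∎

The copies $M_i$ do not commute with one another in $G_n$. The next lemma shows that the linear bound is nevertheless asymptotically attained.

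**Lemma 8.** *For $k$ and $l$ as in Proposition 4,*
$$d(G_n)\le d(S)+1+\Big\lceil\frac{nk}{4l}\Big\rceil .$$

*Proof.* Let $(f_{ab})$ be the matrix units given by Proposition 4. Partition the $nk$ pairs $(i,a)$, with $0\le i<n$ and $1\le a\le k$, into $\lceil nk/(4l)\rceil$ blocks of size at most $4l$.

Within each block, assign to the pairs distinct *slots* $(j,b)$, with $1\le j\le4$ and $1\le b\le l$. To a pair $(i,a)$ in slot $(j,b)$ attach the element
$$\varepsilon_jf_{ba}e\ \in M_i .$$
For each block, form the product $w=v_1v_2\cdots v_r$ of its attached elements, in any order. Let $H\le G_n$ be generated by $S$, $s^n$ and these products. We show that $H=G_n$.

Suppose $v_1$ is attached to $(i,a)$ in slot $(j,b)$. Choose $j'\ne j$ and put $g=x_{j'j}(f_{ab})$. This element adds $f_{ab}$ times the $j$-th coordinate of a column to its $j'$-th coordinate.

Each of $v_2,\dots,v_r$ has $j$-th coordinate either $0$ or $f_{b'a'}e$ with $b'\ne b$, and so is fixed by $g$. Therefore $H$ contains
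$$[g,w]=({}^gv_1)v_1^{-1}=\varepsilon_{j'}f_{aa}e\ \in M_i .$$
By (2), $H$ contains the submodule $(Rf_{aa}e)^4$ of $M_i$. This submodule contains $v_1$, since $f_{ba}=f_{ba}f_{aa}$. So $v_2\cdots v_r\in H$, and we can repeat the argument.

Thus $H$ contains the submodule $(Rf_{aa}e)^4$ of $M_i$ for every pair $(i,a)$. Since $e=\sum_{a\le k}f_{aa}e$, it contains $M_0,\dots,M_{n-1}$. Hence $H=G_n$. ∎

### 4.4 Conclusion

In Proposition 4, $k/l\to\beta$ as $m\to\infty$. Lemmas 7 and 8 therefore give
$$\lim_{n\to\infty}\frac{d(G_n)}n=\frac\beta4 .$$

Fix $q\ge1$. The finite-index subgroups of $G_q$ are the $G_{qn}$, so $G_q$ has profinite completion $\widehat{\mathbb Z}$. The ratios $(d(G_{qn})-1)/n$ converge to $q\beta/4$. By Schreier's inequality they do not increase when $n$ is replaced by a multiple, so each is at least the limit. Hence
$$RG(G_q)=\frac{q\beta}4 .$$

Given a right-computable $\alpha>0$, choose an integer $q>4\alpha$ and put $\beta=4\alpha/q$. Then $\beta$ is right-computable and lies in $(0,1)$. The group $G_q$ is finitely presented, being of finite index in $G$, and $RG(G_q)=\alpha$. For $\alpha=0$ take $\mathbb Z$. Together with §4.1, this proves Theorem B. ∎
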